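# On the converse of the semi-Riemannian index theorem. Conjugate points, spectrum and bifurcation in the degenerate case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The index theorem of Giambò, Piccione and Portaluri equates a signed count of the conjugate points along a semi-Riemannian geodesic with a signed count of the nonpositive eigenvalues of its Jacobi operator. We turn this equality into a necessary and sufficient condition. Keeping the conjugate points, one can prescribe all the eigenvalues in any half-plane $\operatorname{Re}\lambda\le\rho$, with their Jordan blocks and signs, subject only to the index identity and to the obvious restrictions on the blocks. This holds in every signature, with no hypothesis on the conjugate points or on the endpoints. We also prove that the Jacobi equation forces bifurcation at a conjugate point of finite type exactly when the index jumps there, and that the Morse–Littauer theorem fails in Lorentzian geometry.

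## 1. Introduction

Along a Riemannian geodesic, the conjugate points are as many as the negative eigenvalues of the Jacobi operator. For an indefinite metric both objects are much richer. Conjugate points may accumulate, and a degenerate one carries a whole sequence of partial signatures. The Jacobi operator may have non-real eigenvalues and Jordan blocks, and each real block has a sign. Giambò, Piccione and Portaluri [GPP, Theorem 4.9] proved that the Maslov index, which counts conjugate points, equals the spectral index, which counts real nonpositive eigenvalues, and that both equal a generalized Morse index. The endpoints are allowed to be conjugate.

This theorem compresses each set of data into one integer, and it is natural to look for a finer comparison. Must conjugate points whose contributions cancel leave some trace in the spectrum, perhaps as non-real eigenvalues with negative real part? Do the partial signatures at a conjugate endpoint restrict the Jordan structure of the eigenvalue zero?

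Our main result, Theorem 4.1, settles all such questions about a finite part of the spectrum. Fix a geodesic and a finite list of Jordan blocks in a half-plane $\operatorname{Re}\lambda\le\rho$, with signs attached to the real ones. We determine exactly when the metric can be changed so that the conjugate points stay the same and the list becomes the whole spectrum in the half-plane. Apart from trivial restrictions, *the index identity is the only obstruction*. If the metric transverse to the geodesic is indefinite, the change can be confined to an arbitrarily small neighborhood of the initial point.

The index theorem goes back to Helfer [He], and was developed in [MPT, CPPT, PT1] before [GPP]. Later, Musso, Pejsachowicz and Portaluri [MPP] expressed the index as a winding number, Waterstraat [Wt] gave a $K$-theoretic proof, and Zhu [Zh] extended the theorem to general self-adjoint boundary conditions and to higher order systems. These results are equalities between integers. In the inverse direction, the closest work is that of Piccione and Tausk [PT2], who realize any compact set of conjugate instants but do not consider the spectrum. To our knowledge, the joint realization problem has not been treated before.

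We then prove a converse for bifurcation. A nonzero sum of the odd partial signatures implies bifurcation of geodesics [GPP, Proposition 4.12]; see also [FPR, PPT]. Marchesi, Portaluri and Waterstraat [MPW] gave an example of a conjugate point without bifurcation. Alexander and Fitzpatrick [AF] proved a converse for abstract families of functionals, where the nonlinear terms need not come from a metric. Theorem 4.5 gives the converse for geodesics, at every conjugate point of finite type. Theorem 4.6 shows that the exponential map can even be injective near a conjugate vector. In Riemannian geometry this is excluded by the theorem of Morse and Littauer [ML, Wa].

Several of our tools are borrowed. Squares of eigenfunctions are used as in inverse spectral theory [PöT]. The removal of non-real eigenvalues adapts the idea of strong stabilization in control theory [YBL]. Prescribing eigenvalues by weakly coupled wells is in the spirit of Colin de Verdière [CdV], and perturbing jets of a metric along a geodesic goes back to Klingenberg and Takens [KT].

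Section 2 introduces the spectral data, Section 3 solves the realization problem for Morse–Sturm systems, and Section 4 contains the geometric results. Two technical lemmas are proved in the appendices.

## 2. Partial signatures and spectral data

Let $g$ be a nondegenerate symmetric bilinear form on $\mathbb R^m$, diagonal with entries $\pm1$, and extended bilinearly to $\mathbb C^m$. A *potential* is a smooth curve $R(t)$, $t\in[0,1]$, of real $g$-symmetric matrices. The flow of
$$v''=(R-\lambda)v \tag{2.1}$$
is
$$\Phi_\lambda(t)=\begin{pmatrix}C_\lambda(t)&X_\lambda(t)\\ C_\lambda'(t)&X_\lambda'(t)\end{pmatrix}.$$
It lies in the symplectic group $\mathrm{Sp}$ of the form $g(v_1,w_2)-g(v_2,w_1)$. Let $\Lambda$ be the Lagrangian Grassmannian, let $L_0=\{0\}\oplus\mathbb R^m$, and put
$$\gamma(t)=\Phi_0(t)L_0,\qquad \ell(\lambda)=\Phi_\lambda(1)L_0 .$$
An instant $t>0$ is *conjugate* if $X_0(t)$ is singular, and its multiplicity is $\dim\operatorname{Ker}X_0(t)$. A function of $\lambda$ is called *real* if $f(\bar\lambda)=\overline{f(\lambda)}$.

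### 2.1. Partial signatures and the Maslov index

Let $B(\tau)$ be a smooth curve of symmetric matrices whose determinant has a zero of finite order at $0$. Factor out the largest power of $\tau$, split off the nondegenerate part by a Schur complement, and repeat. This gives a smooth invertible $A(\tau)$ with
$$A^{T}BA=\operatorname{diag}(\epsilon_i\tau^{k_i}),\qquad \epsilon_i=\pm1. \tag{2.2}$$
The pairs $(k_i,\epsilon_i)$ with $k_i\ge1$ are the *blocks* of $B$. The partial signature $\sigma_k$ of [GPP] is the sum of the signs of the blocks of size $k$. The blocks are congruence invariants and depend only on a finite jet.

Through charts, blocks are also defined for a curve in $\Lambda$ where it fails to be transversal to $L_0$ [GPP, §§2.4, 3.4]. Suppose the curve is spanned by the columns of $\binom XP$, and take curves of vectors $c_j$ with $Xc_j=\tau^kw_j+O(\tau^{k+1})$. The numbers of positive and negative blocks of size $k$ are the coindex and index of the form
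$$(c_1,c_2)\longmapsto g\big(w_1,P(0)c_2(0)\big). \tag{2.3}$$
In particular, symplectic maps preserving $L_0$ do not change the blocks.

The Maslov index $\mu_{L_0}$ of a curve in $\Lambda$ is additive and invariant under homotopies with fixed endpoints. In a chart it is the variation of the number of nonnegative eigenvalues [GPP, §3.3]. It induces an isomorphism $\pi_1(\Lambda)\cong\mathbb Z$ [Ar]. We set $\mathrm i_{\rm Maslov}(R)=\mu_{L_0}(\gamma|_{[\varepsilon,1]})$ for small $\varepsilon>0$.

### 2.2. The spectral datum

Let $\mathfrak J=-d^2/dt^2+R$, with Dirichlet conditions. It is symmetric for $\hat g(u,v)=\int_0^1g(u,v)\,dt$. A Jordan chain $u_1,\dots,u_k$ at $\lambda_0$ satisfies $(\mathfrak J-\lambda_0)u_j=u_{j-1}$, with $u_0=0$. For real $\lambda_0$, the coindex and index of the form $\hat g(u_k,\tilde u_1)$ on chains of length $k$ are, by definition, the numbers of Jordan blocks of size $k$ with sign $+$ and $-$. This is the sign characteristic of [GLR].

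**Lemma 2.1.** *The sizes of the Jordan blocks at $\lambda_0$ are the orders of the elementary divisors of $X_\lambda(1)$ there. For real $\lambda_0$, the Jordan blocks with their signs are the blocks of $\ell$.*

*Proof.* The chains of length $k$ are the first $k$ Taylor coefficients of the solutions $u_\lambda=X_\lambda c(\lambda)$ with $u_\lambda(1)=(\lambda-\lambda_0)^kw+\cdots$. This gives the sizes. For an eigenfunction $\tilde u_1$, Green's formula reads
$$g(u_\lambda(1),\tilde u_1'(1))=(\lambda-\lambda_0)\,\hat g(u_\lambda,\tilde u_1).$$
Hence $g(w,\tilde u_1'(1))=\hat g(u_k,\tilde u_1)$, and the left side is (2.3). ∎

**Definition 2.2.** Let $\rho>0$ and $H_\rho=\{\operatorname{Re}\lambda\le\rho\}$. A *spectral datum* $\mathcal S$ in $H_\rho$ is a finite list of blocks $(\lambda,k)$, with $\lambda\in H_\rho$ and $k\ge1$. The list is invariant under conjugation, and each block with real $\lambda$ has a sign $\epsilon$. Its index is
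$$\operatorname{ind}\mathcal S=\sum_{\lambda<0,\ k\text{ odd}}\epsilon\ +\ \#\{\text{blocks at }\lambda=0\text{ with }(-1)^k\epsilon=-1\}.$$
We call $\mathcal S$ *admissible for $R$* if:

- (a) there are at most $m$ blocks at each point;
- (b) the number of blocks at $0$ is $\dim\operatorname{Ker}X_0(1)$;
- (c) $\operatorname{ind}\mathcal S=\mathrm i_{\rm Maslov}(R)$;
- (d) in case $g$ is definite, all blocks are real, of size one, and have the sign of $g$.

For the datum formed by the Jordan blocks of $\mathfrak J$, $\operatorname{ind}\mathcal S$ is the spectral index of [GPP, Proposition 4.8]. Condition (c) is thus the index theorem. We recall its proof in this normalization.

**Proposition 2.3.** *The spectral datum of $\mathfrak J$ in $H_\rho$ is admissible for $R$.*

*Proof.* Only (c) needs proof. Take $M_0>\|R\|_\infty$ and $\varepsilon$ small. On the rectangle $[\varepsilon,1]\times[-M_0,0]$, the Lagrangian $\Phi_\lambda(t)L_0$ is transversal to $L_0$ along the sides $t=\varepsilon$ and $\lambda=-M_0$. So $\mathrm i_{\rm Maslov}(R)=\mu_{L_0}(\ell|_{[-M_0,0]})$. By Lemma 2.1 and (2.2), this is $\operatorname{ind}\mathcal S$. ∎

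### 2.3. An estimate for large $\lambda$

For $\lambda\in H_\rho$ let $\kappa=\sqrt{\rho+1-\lambda}$, so that $|\arg\kappa|<\pi/4$. Using the standard Hermitian product, associate with a solution of (2.1) the functions
$$Q=\operatorname{Re}\langle\kappa v,v'\rangle,\qquad \mathcal E=|\kappa v|^2+|v'|^2 .$$

**Lemma 2.4.** *Let $s<s'$, and let $|\lambda|$ be large in terms of $\rho$, $s'-s$ and $\sup_{[s,s']}\|R\|$. If a nonzero solution has $Q(s)\ge-\frac18\mathcal E(s)$, then $Q(s')>0$.*

*Proof.* We have $Q'=(\operatorname{Re}\kappa)\mathcal E+O(|\kappa||v|^2)\ge\frac12|\kappa|\mathcal E$, and $|\mathcal E'|\le3|\kappa|\mathcal E$. Hence
$$Q(s')\ge Q(s)+\tfrac16\big(1-e^{-3|\kappa|(s'-s)}\big)\mathcal E(s)>0. \qquad ∎$$

It follows that $H_\rho$ contains finitely many eigenvalues. The solutions vanishing at $t=1$ satisfy $v'(0)=-\mathcal M(\lambda)v(0)$, where $\mathcal M=X_\lambda(1)^{-1}C_\lambda(1)$ is meromorphic and $g$-symmetric. For large $\lambda$ they have $Q(0)<-\frac18\mathcal E(0)$, so $\mathcal M=O(|\kappa|)$ on $H_\rho$.

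## 3. On the realization of spectral data

Until §3.6, $g$ is indefinite. A *null matrix* is $E=g(e,\cdot)e$, where $e\ne0$ is real and $g(e,e)=0$. Then $E^2=0$. A quadratic form vanishing on the null cone is a multiple of $g$. Since $\operatorname{tr}(SE)=g(Se,e)$, the null matrices therefore span the traceless $g$-symmetric matrices.

Fix $\delta>0$ such that $R$ has no conjugate instant in $]0,\delta]$. A *modification* of $R$ is a potential $\tilde R$ with no conjugate instant in $]0,\delta]$, such that $\tilde R=R$ and $\tilde\gamma=\gamma$ on $[\delta,1]$. Modifications have the same conjugate instants, partial signatures and Maslov index.

We first prescribe the spectrum on
$$\Omega=D\ \cup\ ]-\infty,0],\qquad D=\{|\lambda|\le r\},$$
and then remove the unwanted non-real eigenvalues. Let $\mathcal A$ be the algebra of real, continuous, compactly supported functions on $\Omega$ that are holomorphic inside $D$.

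### 3.1. Elementary matrices

Write the phase space as $\mathbb C^2\otimes\mathbb C^m$, and put
$$\mathsf h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \mathsf n=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
An *elementary matrix* is $1+\mathcal B(\lambda)\otimes E$, where $E$ is a null matrix, $\mathcal B\in\mathfrak{sl}_2(\mathcal A)$, and $\mathcal B(0)$ is lower triangular. It is symplectic, it preserves $L_0$ at $\lambda=0$, and its inverse is elementary.

**Lemma 3.1.** *Let $U:\Omega\to\mathrm{Sp}(\mathbb C)$ have $U(0)=1$ and the entries of $U-1$ in $\mathcal A$. If the loop $U|_{]-\infty,0]}$ is contractible in $\mathrm{Sp}(\mathbb R)$, then $U$ is a product of elementary matrices.*

*Proof.* Let $\mathcal G$ be the group of such products. Let $\mathfrak s$ be the set of $\xi\in\mathfrak{sp}(\mathbb R)$ such that $\exp(f\xi)\in\mathcal G$ for all $f\in\mathcal A$ with $f(0)=0$, and let $V$ be its span. The set $\mathfrak s$ contains $\mathfrak{sl}_2(\mathbb R)\otimes E$ for every null $E$.

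It is also invariant under conjugation by $1+s\,\mathsf h\otimes E$ and $1+s\,\mathsf n\otimes E$, for $s\in\mathbb R$. Indeed, one may multiply $s$ by a cutoff in $\mathcal A$ equal to $1$ on $D$ and on the support of $f$. So $\mathsf h\otimes E$ and $\mathsf n\otimes E$ normalize $V$. For null matrices $E,E'$,
$$[\mathsf h\otimes E,\mathsf n\otimes E']=-\mathsf n\otimes(EE'+E'E),\qquad [\mathsf h\otimes E,\mathsf n^T\otimes E']=\mathsf n^T\otimes(EE'+E'E).$$
The trace of $EE'+E'E$ is $2g(e,e')^2$, which can be nonzero. Hence, for every $g$-symmetric $S$, the space $V$ contains $\mathsf n\otimes S$ and $\mathsf n^T\otimes S$, and is normalized by $\mathsf n\otimes S$. Finally,
$$[\mathsf n\otimes S,\mathsf n^T\otimes S']=\operatorname{diag}(-S'S,SS'),$$
and the products $S'S$ span $\mathfrak{gl}_m$. Thus $V=\mathfrak{sp}(\mathbb R)$.

Choose a basis $\xi_i$ in $\mathfrak s$. The map $(f_i)\mapsto\prod\exp(f_i\xi_i)$ is a real holomorphic chart at the identity. So every $U$ as in the statement that is uniformly close to $1$ lies in $\mathcal G$. By subdivision, it suffices to join $U$ to $1$ by a path of such maps.

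Let $U=1$ on $]-\infty,-M_1]$, with $M_1>r$. Define $h_s:\Omega\to\Omega$ to be $s\lambda$ on $D$, affine on $[-M_1,-r]$, and the identity on $]-\infty,-M_1]$. The path $U\circ h_s$, $s\in[0,1]$, joins $U$ to a map that is $1$ on $D$ and is a contractible loop on $[-M_1,-r]$. Contracting this loop finishes the proof. ∎

### 3.2. Nilpotent potentials

Choose a smooth nondecreasing $a:[0,\delta/2]\to[0,1]$ that vanishes near $0$ and is constant on each of an infinite sequence of disjoint intervals, with strictly increasing values. We call these intervals *plateaus*. Let $\phi''=a\phi$, $\phi(0)=0$, $\phi'(0)=1$.

Choose a smooth $g$-symmetric $Z(t)$ on $]0,\delta]$, equal to $(\phi'/\phi)I$ on $]0,\delta/2]$ and to $X_0'X_0^{-1}$ near $\delta$. Put $R^0=Z'+Z^2$ on $]0,\delta]$, and $R^0=R$ afterwards. This is a modification of $R$, equal to $aI$ on $[0,\delta/2]$. Denote its flow by $\Phi^0$.

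**Proposition 3.2.** *Let $U$ be a product of elementary matrices, and let $M_1$ be large. Let $\Sigma\ni0$ be a finite set inside $D$, invariant under conjugation, and let $N\ge0$. There are modifications of $R$, vanishing near $0$, with no eigenvalue in $]-\infty,-M_1]$ and with*
$$\tilde\Phi_\lambda(1)=\Phi^0_\lambda(1)\tilde U(\lambda).$$
*Here $\tilde U$ has the same $N$-jets as $U$ on $\Sigma$, and is as close to $U$ as we wish on $D\cup[-M_1,0]$.*

*Proof.* Take $M_1>r+\|R^0\|_\infty+1$, such that all factors of $U$ equal $1$ for $\lambda\le-M_1$. We use only plateaus lying in one interval of length $\eta$, with $(4M_1+6)\eta^2\le\frac13$. Assign two consecutive plateaus to each factor $1+\mathcal B\otimes E$, later plateaus corresponding to factors further to the left. On these two plateaus the potential will be $aI+b(t)E$.

*Step 1: the flow.* Let $T(t)$ be the flow of $\psi''=(a-\lambda)\psi$, and put $\nu=T^{-1}\mathsf nT$ and $\alpha^2=a-\lambda$. Since $E^2=0$, variation of constants is exact: the term $bE$ contributes the factor $1+(\int b\nu\,dt)\otimes E$ to $\tilde U$. Differentiation gives
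$$\nu'=-T^{-1}\mathsf hT,\qquad \nu''=T^{-1}\begin{pmatrix}0&-2\\2\alpha^2&0\end{pmatrix}T,\qquad \nu'''=4\alpha^2\nu'+2a'\nu. \tag{3.1}$$

Let $s_1<s_2$ be the midpoints of the two plateaus. We claim that $\nu'(s_1),\nu''(s_1),\nu'(s_2)$ form a basis of $\mathfrak{sl}_2$ for $|\lambda|\le M_1$. Let $y(t)$ be the coefficient of $\nu(s_1)$ in $\nu(t)$, in the basis $\nu(s_1),\nu'(s_1),\nu''(s_1)$. We must show that $y'(s_2)\neq0$. By (3.1),
$$y'(t)=w(t)+\int_{s_1}^t(t-u)\big(4\alpha^2y'+2a'(y-1)\big)\,du,\qquad w(t)=2\int_{s_1}^t(t-u)a'\,du.$$
Here $w$ is nondecreasing and $w(s_2)>0$. The first integral is at most $\frac13\max_{[s_1,s_2]}|y'|$ in modulus. So $\max|y'|\le\frac32w(s_2)$ and $|y'(s_2)-w(s_2)|\le\frac12w(s_2)$. This proves the claim, and hence
$$\mathcal B=f_1\nu'(s_1)+f_2\nu''(s_1)+f_3\nu'(s_2),\qquad f_i\in\mathcal A .$$

*Step 2: approximation.* On a plateau $[s-d,s+d]$, take a smooth $b_0\ge0$ of integral one, even about $s$ and supported in $|t-s|<d/2$. Let $\mathcal L=a(s)-\frac14d^2/dt^2$. By (3.1), $\mathcal L\nu'=\lambda\nu'$ and $\mathcal L\nu''=\lambda\nu''$ on the plateau. For real polynomials $p_1,p_2$, put $b=-p_1(\mathcal L)b_0'+p_2(\mathcal L)b_0''$. Integration by parts gives
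$$\int b\nu=\hat b\,\big(p_1(\lambda)\nu'(s)+p_2(\lambda)\nu''(s)\big),\qquad \hat b=\int b_0\cosh\big(2\alpha(t-s)\big)\,dt .$$
For $|\lambda|\le M_1$ we have $|\alpha|d<1$, so $\hat b\ne0$.

By Lemma A.1, we can approximate $f_1/\hat b$ and $f_2/\hat b$ by polynomials $p_1,p_2$, with error at most $\varepsilon e^{d\sqrt{|\lambda|}/2}$ on $\Omega$ and with exact $N$-jets on $\Sigma$. On the second plateau, approximate $f_3/\hat b$ in the same way and take $p_2=0$. This gives the assertions about $\tilde U$.

*Step 3: conjugate instants.* At $\lambda=0$ each factor is realized exactly, and it preserves $L_0$. So $\tilde\gamma$ returns to the curve of $R^0$ after each pair of plateaus. From the start to the end of a pair, it has a frame whose upper block is $\phi I+\chi(t)E$ for some scalar $\chi$. This block is invertible, so the new potential is a modification.

*Step 4: very negative $\lambda$.* Let $\lambda\le-M_1$, and let $v\neq0$ be a real solution with $v(0)=0$. Where the potential is $R^0$, the Euclidean product $\langle v,v'\rangle$ is strictly increasing. It is enough to show that its positivity survives each plateau, for then $v(1)\ne0$.

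Put $z_\pm=\alpha v\pm v'$, so that positivity means $|z_+|>|z_-|$. The unperturbed flow over half a plateau multiplies $z_\pm$ by $e^{\pm\alpha d}$. By (3.1), the perturbation amounts to the following jump at the midpoint:
$$z_\pm\longmapsto z_\pm+\hat b\,(-p_1\pm2\alpha p_2)Ez_\mp .$$
The $f_i$ vanish here. So the coefficient of $z_\mp$ has norm at most
$$\varepsilon(1+2\alpha)e^{3\alpha d/2}\|E\|=:S,$$
and for small $\varepsilon$ we have $S<\sinh(2\alpha d)$ for all $\alpha\ge1$.

Let $\omega=e^{-2\alpha d}$, and normalize $|z_+|=1$ just before the jump. Then $|z_-|<\omega$ there. After the jump,
$$|z_+|\ge1-S\omega>\omega(\omega+S)\ge\omega|z_-| .$$
This gives $|z_+|>|z_-|$ at the end of the plateau. ∎

### 3.3. The spectrum in a disc and on the negative axis

The index identity is used only in the next proof.

**Proposition 3.3.** *Let $\mathcal S$ be admissible for $R$, with all its points inside $D$. Some modification of $R$, vanishing near $0$, has exactly the blocks of $\mathcal S$ in $\Omega$.*

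*Proof.* By (a), we can distribute the blocks into $m$ lists, with blocks at the same point in different lists and conjugate blocks in the same list. Let $x_i$ be the product of the factors $(\lambda-\lambda_0)^k$ over the $i$-th list. Choose a real polynomial $p_i$, coprime to $x_i$, such that $g_{ii}x_i^{(k)}p_i$ has the prescribed sign at each real zero of $x_i$. Choose real polynomials $c_i,d_i$ with $c_ip_i-d_ix_i=1$. The direct sum $\Psi$ of the matrices
$$\begin{pmatrix}c_i&x_i\\ d_i&p_i\end{pmatrix}$$
is symplectic. By (2.3), the curve $\Psi L_0$ has exactly the blocks of $\mathcal S$.

The stabilizer $\mathcal P$ of $L_0$ in $\mathrm{Sp}(\mathbb R)$ acts transitively on the Lagrangians meeting $L_0$ in a given dimension. By (b), we may therefore multiply $\Psi$ on both sides by constant elements of $\mathcal P$ to get $\Psi(0)=\Phi^0_0(1)$. The blocks do not change. Put $U=\Phi_\lambda^0(1)^{-1}\Psi$ on $D$.

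Let $\ell^0(\lambda)=\Phi^0_\lambda(1)L_0$ and $M_0>r+\|R^0\|_\infty$. The Lagrangians transversal to $L_0$ form a connected set. So $\Psi L_0$, restricted to $[-r,0]$, extends to a continuous curve $\ell^*$ on $]-\infty,0]$ that is transversal to $L_0$ for $\lambda\le-r$ and equals $\ell^0$ for $\lambda\le-M_0$. By (c) and Proposition 2.3,
$$\mu_{L_0}(\ell^*)=\operatorname{ind}\mathcal S=\mu_{L_0}(\ell^0).$$
Hence $\ell^*$ and $\ell^0$ are homotopic on $[-M_0,0]$ with fixed endpoints, and the loop $\Phi^0_\lambda(1)^{-1}\ell^*(\lambda)$ is contractible.

Extend $U$ to $[-M_0,0]$ as a lift of this loop to $\mathrm{Sp}(\mathbb R)$. By homotopy lifting, $U|_{[-M_0,0]}$ is homotopic with fixed endpoints to a path in $\mathcal P$. Use the reverse of that path to define $U$ on $[-M_0-1,-M_0]$, and put $U=1$ beyond. Now $U$ satisfies the hypotheses of Lemma 3.1, and $\Phi^0_\lambda(1)UL_0=\ell^*$ on the negative axis.

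Apply Proposition 3.2, with $\Sigma$ consisting of $0$ and the points of $\mathcal S$, and with $N$ larger than the sum of the sizes of all blocks. The exact jets and Lemma 2.1 give the prescribed blocks. Rouché's theorem, applied to $\det\tilde X_\lambda(1)$, excludes other eigenvalues in $D$. Uniform approximation excludes them on $[-M_1,-r]$, and Proposition 3.2 excludes them below $-M_1$. ∎

### 3.4. Boundary conditions depending on the eigenvalue

Write $H=H_\rho$, $X=X_\lambda(1)$ and $C=C_\lambda(1)$. Let $\Sigma\ni0$ be a finite set inside $H$, invariant under conjugation. We show that a potential can imitate the boundary condition $v(0)=\beta(\lambda)Ev'(0)$.

**Proposition 3.4.** *Let $R$ vanish near $0$, and let $E$ be a null matrix. Let $\beta$ be real, holomorphic near $H$, $O(\lambda^{-2})$ at infinity in $H$, and vanishing to order greater than $N$ on $\Sigma$. There is a sequence of modifications $R_i$, each vanishing near $0$, such that:*

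1. *$X_iA_i\to X+\beta CE$ locally uniformly on $H$, for some holomorphic invertible matrices $A_i(\lambda)$;*
2. *$\ell_i$ has the same $N$-jets as $\ell$ on $\Sigma$;*
3. *the eigenvalues of the $R_i$ in $H$ lie in a fixed compact set.*

*Proof.* Let $R=0$ on $[0,2\eta]$, with $2\eta<\delta$.

*Step 1: rational approximation.* The function $u=1/(\rho+2-\lambda)$ maps $H\cup\{\infty\}$ onto a closed disc. There $\beta/u$ is a uniform limit of real polynomials in $u$ without constant term. Splitting the multiple pole, we see that $\beta$ is a limit, in the norm $\sup_H(1+|\lambda|)|\cdot|$, of real functions
$$\sum_j\frac{c_j}{\lambda-\mu_j},\qquad \sum_jc_j=0,\qquad \rho+1<\mu_1<\mu_2<\cdots .$$

*Step 2: a short resonant layer.* Take such a function and a small $s\le\eta/2$. Lemma B.1 gives a scalar potential $q$ on $[0,s]$ whose first Dirichlet–Neumann eigenvalues $\lambda_j$ are as close to the $\mu_j$ as we wish. Let $\phi$ solve $\phi''=(q-\lambda)\phi$ with $\phi(0)=0$, $\phi'(0)=1$. By the same lemma, $y=\phi(s)/\phi'(s)$ is as small as we wish on $H$, and $\operatorname{Re}(\kappa y)\ge0$.

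Normalize the eigenfunctions by $\psi_j(s)=1$. The Wronskian $W=\psi_j'\phi-\psi_j\phi'$ satisfies $W'=(\lambda-\lambda_j)\psi_j\phi$. Hence
$$2\int_0^s(\psi_j^2)'\phi^2=\phi(s)^2+2\int_0^s\psi_j\phi W=\phi(s)^2+\frac{\phi'(s)^2}{\lambda-\lambda_j}.$$
Replace $R$ on $[0,s]$ by $qI+bE$, where $b=-2\sum c_j(\psi_j^2)'$. There $X_\lambda(t)=\phi I+\chi E$, with $(\chi'\phi-\chi\phi')'=b\phi^2$. Since $\sum c_j=0$, we obtain
$$X_\lambda(s)X_\lambda'(s)^{-1}=yI+\tilde\beta E,\qquad \tilde\beta=\sum_j\frac{c_j}{\lambda-\lambda_j}.$$

Carry this out along a sequence with $s\to0$, $y\to0$ uniformly, and $\tilde\beta\to\beta$ in the norm of Step 1. Then (1) holds with $A_i=X'_\lambda(s)^{-1}$. Moreover, $\kappa\tilde\beta\to0$ at infinity uniformly along the sequence. Thus, for $|\lambda|$ above a fixed bound, every nonzero solution with $v(0)=0$ has $Q(s)\ge-\frac18\mathcal E(s)$. Lemma 2.4 then gives $Q(\eta)>0$. At $\lambda=0$, $\phi$ is positive on $]0,s]$ and $\phi'(s)>0$. So there is no conjugate instant in $]0,\eta]$.

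*Step 3: smoothing.* Change $q$ and $b$ on tiny neighborhoods of $0$ and $s$, without increasing their suprema, so that the potential is smooth and vanishes near $0$. As the neighborhoods shrink, the flow converges locally uniformly in $\lambda$. The conclusions of Step 2 therefore persist. For the inequality $Q(\eta)>0$, use continuity on a compact set of $\lambda$, and Lemma 2.4 on $[0,\eta]$ outside it.

*Step 4: exact jets.* Transport the Lagrangian at time $\eta$ back to time $0$ by the free flow. Near $\Sigma$ it is a graph $v=Y(\lambda)v'$, with $Y\to\beta E$. So the $N$-jets of $Y$ on $\Sigma$ tend to zero.

Now add a potential $S$ supported in $]\eta,2\eta[$, and transport back from time $2\eta$. The new $N$-jets are a smooth function of $S$ and the old $N$-jets. At the origin, its derivative in $S$ is the jet of
$$-\int\frac{\sin^2(\sqrt\lambda\,t)}{\lambda}\,S(t)\,dt .$$
The $\lambda$-derivatives of this kernel at the points of $\Sigma$ are linearly independent on $]\eta,2\eta[$. Indeed, their second $t$-derivatives form Jordan chains of $d^2/dt^2$ with distinct eigenvalues. Hence the derivative maps onto the real $g$-symmetric jets.

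The implicit function theorem gives $S_i\to0$, in a fixed finite dimensional space, for which the new jets vanish. This proves (2). In particular $\gamma_i=\gamma$ on $[2\eta,1]$. On $[\eta,2\eta]$ the two curves are close, so we have a modification. Statement (1) is unaffected, and (3) follows from $Q(\eta)>0$ and Lemma 2.4 on $[\eta,1]$. ∎

### 3.5. Removing non-real eigenvalues

**Proposition 3.5.** *Let $R$ vanish near $0$ and have no eigenvalue on $\partial H$. Suppose that $\Sigma$ contains all its real eigenvalues in $H$. Some modification of $R$ has the same blocks at the points of $\Sigma$, and no other eigenvalue in $H$.*

*Proof.* Call the eigenvalues in $H\setminus\Sigma$ *spurious*, and let $N$ exceed the order of $\det X$ at each point of $\Sigma$. For a null vector $e$, put $G=g(\mathcal Me,e)$. Then
$$\det(X+\beta CE)=(1+\beta G)\det X .$$
Suppose that $1+\beta G$ has no zeros in $H$ and no poles on $\Sigma$. By Proposition 3.4 and Hurwitz's theorem, for large $i$ the potential $R_i$ satisfies our hypotheses and has the same blocks on $\Sigma$. Its spurious eigenvalues are close to the zeros of $(1+\beta G)\det X$ outside $\Sigma$, and have the same total multiplicity. We use this to reduce the total multiplicity, and conclude by induction.

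*Case 1: for some $e$, $G$ has a pole at a spurious $\lambda_0$.* We may assume $\operatorname{Im}\lambda_0>0$. By §2.3, $G$ has finitely many poles in $H$ and is $O(|\kappa|)$. Choose a real rational function $\varrho=O(\lambda^{-2})$, with no poles in $H$ and vanishing to order greater than $N$ on $\Sigma$, such that $G_0=\varrho G$ is holomorphic on $H$ and $G_0(\lambda_0)\ne0$. Then $G_0$ is bounded on $H$, and $\varrho(\lambda_0)=0$.

Join $\lambda_0$ to a point $\zeta_1\notin H$ by an arc $\Gamma$ in the upper half-plane that avoids the zeros and poles of $G_0$. Define
$$F_+(\lambda)=\frac{\zeta_1-\lambda}{\lambda_0-\lambda}\exp\int_\Gamma\frac{G_0(\lambda)-G_0(\zeta)}{G_0(\zeta)(\zeta-\lambda)}\,d\zeta,\qquad F(\lambda)=F_+(\lambda)\overline{F_+(\bar\lambda)} .$$
On $H$, the function $F$ has no zeros, and its only poles are simple ones at $\lambda_0,\bar\lambda_0$. Off $\Gamma$,
$$F_+(\lambda)=\exp\Big(G_0(\lambda)\int_\Gamma\frac{d\zeta}{G_0(\zeta)(\zeta-\lambda)}\Big).$$
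So $(F-1)/G_0$ is bounded at infinity in $H$, and holomorphic there except for simple poles at $\lambda_0,\bar\lambda_0$. Thus $\beta=\varrho(F-1)/G_0$ satisfies the hypotheses of Proposition 3.4, and $1+\beta G=F$. The total spurious multiplicity drops by two.

*Case 2: no $G$ has a pole at a spurious eigenvalue.* Fix a spurious $\lambda_0$. The matrix $(C,X)=X(\mathcal M,I)$ has rank $m$, so $\mathcal M$ has a pole at $\lambda_0$. The quadratic form of its principal part vanishes on the null cone, so that principal part is scalar. Since $X\mathcal M=C$ is holomorphic, $X(\lambda_0)=0$, and then $C(\lambda_0)$ is invertible.

Fix $e$ and choose $\varrho$ as in Case 1, but with $\varrho(\lambda_0)\ne0$ in place of $G_0(\lambda_0)\ne0$. Take $\beta=\varepsilon\varrho$ with $\varepsilon\neq0$ small. Then $1+\beta G$ has neither zeros nor poles in $H$, and $X+\beta CE\ne0$ at $\lambda_0$. For large $i$, the total spurious multiplicity of $R_i$ is unchanged, and $X_i\neq0$ at its eigenvalues near $\lambda_0$. By the preceding paragraph, Case 1 applies to $R_i$. ∎

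### 3.6. The definite case

**Proposition 3.6.** *Let $g$ be definite and let $\mathcal S$ be admissible for $R$ in $H_\rho$. Some potential has the same conjugate instants as $R$, with the same multiplicities, and has spectral datum $\mathcal S$.*

*Proof.* By (b)–(d), the negative eigenvalues in $\mathcal S$ are as many as the conjugate instants in $]0,1[$, and the multiplicity of the eigenvalue $0$ is that of the instant $1$. List the eigenvalues and the conjugate instants in increasing order, with repetitions. Assign the $j$-th entry of each list to the coordinate $j$ modulo $m$. No coordinate receives a repeated value.

Using a diagonal potential, we are reduced to the following scalar problem. Given
$$0<t_1<\dots<t_k<1,\qquad \lambda_1<\dots<\lambda_k<0\le\lambda_{k+1}<\dots<\lambda_p\le\rho,$$
find $q$ whose eigenvalues in $H_\rho$ are the $\lambda_j$ and whose conjugate instants in $]0,1[$ are the $t_j$.

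Take the potential $q_K$ of Lemma B.1. Let $|s_j-t_j|\le\varepsilon$ for $j\le k$, fix the remaining $s_j$ to the right of $t_k$, and let $|\mu_j-\lambda_j|\le\varepsilon$ for all $j$. Take $\varepsilon$ small, $2d\le\varepsilon$, and $K$ large. The first $p$ eigenvalues are then within $\varepsilon$ of the $\mu_j$, and the others exceed $\rho$.

For $j\le k$, the same lemma shows that the Dirichlet problems on $[0,s_j-2d]$ and $[0,s_j+2d]$ have $j-1$ and $j$ negative eigenvalues. By Sturm's theorem, the $j$-th conjugate instant is within $\varepsilon$ of $s_j$.

The map from the parameters to the first $k$ instants and the first $p$ eigenvalues is thus continuous, and within $\varepsilon$ of the identity on a cube of radius $\varepsilon$. By Brouwer's theorem it attains the center. Sturm's theorem excludes further conjugate instants in $]0,1[$, and $1$ is conjugate exactly when $0$ is an eigenvalue. ∎

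## 4. Semi-Riemannian geodesics

Let $\theta:[0,1]\to M$ be a nonconstant geodesic in a smooth semi-Riemannian manifold $(M,g)$. We assume that $\theta$ is embedded. Otherwise, the results apply to the pull-back of $g$ by an immersed tube around $\theta$. We use tubular coordinates $(t,x)$ in which $\theta(t)=(t,0)$.

### 4.1. The Jacobi operator

The curvature term of the Jacobi equation acts on the *transverse bundle*. This is $\dot\theta^\perp$ if $\theta$ is not lightlike, and $\dot\theta^\perp/\mathbb R\dot\theta$ if it is. A parallel frame gives a form $g$ on $\mathbb R^m$ and a potential $R$. The *Jacobi operator* of $\theta$ is the corresponding $\mathfrak J$.

As usual, this reduction discards one or two diagonal blocks $-d^2/dt^2$ from the operator on $\theta^*TM$. It affects the spectrum only at the points $(j\pi)^2$, $j\ge1$. It does not change the conjugate instants, their partial signatures, or the indices.

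Every potential $\tilde R$ comes from a metric. Regard $g((\tilde R-R)\cdot,\cdot)$ as a quadratic form $h_t(x)$ on $T_{\theta(t)}M/\mathbb R\dot\theta$, extending it smoothly in the lightlike case. Put $\tilde g=g+h_t(x)\,dt^2$, with a cutoff outside a thin tube. The two metrics have the same $1$-jet along $\theta$, and the second variation of the action changes by $\int h_t(v)\,dt$. So $\theta$ is a $\tilde g$-geodesic with potential $\tilde R$.

### 4.2. The index theorem and its converse

**Theorem 4.1.** *Let $\rho>0$, and let $\mathcal S$ be a spectral datum in $\{\operatorname{Re}\lambda\le\rho\}$. The following are equivalent.*

1. *There is a smooth metric $\tilde g$, equal to $g$ at the points of $\theta$, such that:*
   - *$\theta$ is a $\tilde g$-geodesic with the same conjugate instants, multiplicities, partial signatures and Maslov index;*
   - *the spectrum of its Jacobi operator in the half-plane, with Jordan blocks and signs, is exactly $\mathcal S$.*
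2. *$\mathcal S$ satisfies conditions (a), (b), (d) of Definition 2.2, and*
$$\operatorname{ind}\mathcal S=\mathrm i_{\rm Maslov}(\theta).$$

*If the transverse metric is indefinite, $\tilde g$ can be taken equal to $g$ outside any given neighborhood of $\theta(0)$.*

*Proof.* The implication (1)⇒(2) is Proposition 2.3. Assume (2). In the definite case, apply Proposition 3.6 and §4.1. There the partial signatures and the Maslov index are determined by the instants and their multiplicities.

In the indefinite case, take $\delta$ so small that $\theta([0,\delta])$ lies in the given neighborhood. Take $r>\rho$ with $\mathcal S$ inside $D$, and apply Proposition 3.3. Choose $\rho'\in\,]\rho,r[$ so that the resulting potential has no eigenvalue with real part $\rho'$. All its real eigenvalues in $H_{\rho'}$ belong to $\mathcal S$. Apply Proposition 3.5 in $H_{\rho'}$, with $\Sigma$ consisting of $0$ and the points of $\mathcal S$. Finally, apply §4.1. ∎

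The half-plane cannot be replaced by $\mathbb C$, since the large eigenvalues are asymptotic to the numbers $(j\pi)^2$. The last assertion of the theorem fails in the definite case. There the lowest eigenvalue is at most the lowest Dirichlet eigenvalue of any subinterval on which $R$ is unchanged. We do not claim that $\tilde g$ can be chosen real-analytic.

**Corollary 4.2.** *Suppose that the transverse metric is indefinite, that $t=1$ is not conjugate, and that $\mathrm i_{\rm Maslov}(\theta)=0$. For every $\rho>0$, a change of the metric near $\theta(0)$ moves the whole spectrum into $\{\operatorname{Re}\lambda>\rho\}$, without changing the conjugate points.*

*Proof.* Take $\mathcal S$ empty. ∎

**Example 4.3.** Let $g=2\,dx_1dx_2$ and $R=\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$, with $b$ supported in $]0,\frac13[$ and $c$ in $]\frac13,1]$. This is the potential of the spacelike $t$-axis for the Lorentzian metric $(1+g(Rx,x))\,dt^2+g$.

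Choose $b=\chi''/t$, where $\chi=0$ near $0$ and $\chi=1$ near $\frac13$. For $t\ge\frac13$, the first row of $X_0(t)$ is $(t,1)$, and $(\det X_0)'''=2c$. So on $[\frac13,1]$, $\det X_0$ can be any smooth function equal to $t^2$ near $\frac13$, and all conjugate instants have multiplicity one.

Take this function nonnegative, with a Cantor set of zeros in $]\frac13,1[$. A small perturbation removes all the zeros, so the Maslov index is $0$. By Corollary 4.2, a Cantor set of conjugate points is compatible with a spectrum lying as far to the right as we wish.

### 4.3. Generating functions

In the rest of this section $X(t)$ denotes the full $n\times n$ Jacobi matrix at $\lambda=0$, in a parallel frame. Put $v_0=\dot\theta(0)$ and $\mathcal T=\mathbb R^n/\mathbb Rv_0$. The Jacobi equation descends to $\mathcal T$. Fix a conjugate instant $t_0\in\,]0,1[$, and write $\tau=t-t_0$. Metrics need only be defined near $\theta$.

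Let $c_a$ be the geodesic from $\theta(0)$ with initial velocity $v_0+a$. In a chart around $\theta(t_0)$, put $y=c_a(t)-\theta(t)$. Let $P$ be the momentum of $c_a$ at time $t$, and $\mathcal I$ its action on $[0,t]$. Denote their values at $a=0$ by $P_0,\mathcal I_0$.

Choose a symmetric matrix $S$ such that $z=P-P_0-Sy$ is a local coordinate in place of $a$, for $t$ near $t_0$. This is possible because the tangent space at $a=0$ of the set $\{(y,P)\}$ is Lagrangian, hence transversal to the graph of some $S$. By the first variation formula,
$$f_t(z)=\langle z+P_0,y\rangle+\tfrac12\langle Sy,y\rangle-\mathcal I+\mathcal I_0\qquad\text{satisfies}\qquad\nabla f_t=y .$$
By (2.3), $B(t)=\nabla^2f_t(0)$ has the same blocks as $\gamma$. In polynomials, we identify $a$ with $z$ through the linear part of the coordinate change.

Let $V(t,x)$ be a smooth family of homogeneous polynomials of degree $d\ge3$ on $\mathcal T$. The metric $\tilde g=g+2V\,dt^2$ has the same $2$-jet as $g$ along $\theta$. Put
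$$W_V(t,a)=\int_0^tV(s,X(s)a)\,ds .$$

**Lemma 4.4.**

1. *$\tilde f_t=f_t-W_V(t,\cdot)+O(|z|^{d+1})$.*
2. *Every homogeneous polynomial of degree $d$ on $\mathcal T$ equals $W_V(t,\cdot)$ for all $t$ near $t_0$, for some $V$.*
3. *Let $W(t,a)$ be a smooth family of homogeneous polynomials of degree $d$ on $\mathbb R^n$, and let $N\ge1$. There are $V$ and a smooth family $\zeta(t,a)$ of homogeneous maps of degree $d-1$ such that*
$$W=W_V+\langle X(t)a,\zeta\rangle+O(\tau^N|a|^d).$$

*Proof.* For the metrics $g+2\varepsilon V\,dt^2$, the first variation formula gives
$$\partial_\varepsilon f_t(z)=-\int_0^tV(c_a)\,dt(\dot c_a)^2\,ds=-W_V+O(|z|^{d+1}).$$
Integrating in $\varepsilon$ proves (1). For (2), given a polynomial $w$, take $V(s,x)=\chi(s)w(X(s)^{-1}x)$. Here $\chi$ has integral one and is supported at small positive times.

For (3), write $\equiv$ for equality modulo the components of $X(t)a$, and let $\xi\in\mathcal T$ be the class of $X'(t)a$. If $X(t_0)a=0$ and $\xi=0$ at $t_0$, then the Jacobi field $X(s)a$ is a multiple of $(s-t_0)v_0$. It vanishes at $0$, so $a=0$. Hence, for $t$ near $t_0$, every $W$ is congruent to a polynomial in $\xi$ with smooth coefficients.

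By induction on $j$, it suffices to realize $\tau^jw(\xi)+O(\tau^{j+1})$ for each homogeneous $w$ of degree $d$. In $\mathcal T$ we have
$$X(s)a\equiv(s-t)\xi+O((s-t)^3),\qquad X'(s)a\equiv\xi+O((s-t)^2).$$

If $j\le d$, choose a polynomial $K(x,x')$ on $\mathcal T\oplus\mathcal T$, of bidegree $(j,d-j)$, with $K(\xi,\xi)=w(\xi)$. Then $K(X(t_0)a,X'(t_0)a)$ is realized by (2), and is congruent to $(-\tau)^jw(\xi)+O(\tau^{j+1})$.

If $j>d$, take $V=(s-t_0)^{j-d-1}w(x)$, and cancel $W_V(t_0,\cdot)$ using (2). What remains is congruent to
$$\tau^jw(\xi)\int_0^1u^{j-d-1}(u-1)^d\,du+O(\tau^{j+1}),$$
and the integral is nonzero. ∎

Below, only a finite jet of $W_V$ at $t_0$ matters. This imposes finitely many continuous linear conditions on $V$, so by density $V$ may be taken polynomial in $t$. If $g$ is real-analytic, the metrics constructed below can therefore be taken real-analytic too.

### 4.4. Bifurcation at a conjugate instant

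As in [PPT, GPP], $t_0$ is a *bifurcation instant* if $c_{a_i}(t_i)=\theta(t_i)$ for some sequences $t_i\to t_0$ and $a_i\to0$, with $a_i\ne0$. Equivalently, $(t_0,0)$ is a limit of solutions of $\nabla f_t(z)=0$ with $z\ne0$. We say that $t_0$ has *finite type* if $\det X(t)$ vanishes there to finite order. This is automatic for real-analytic metrics.

**Theorem 4.5.** *Let $t_0$ have finite type. Then $\sum_k\sigma_{2k-1}(\theta,t_0)\ne0$ if and only if $t_0$ is a bifurcation instant for every metric with the same $2$-jet as $g$ along $\theta$.*

*Proof.* By (2.2), the sum is the jump of the coindex of $B(t)$ at $t_0$. A smooth family of functions with a common critical point bifurcates between two parameter values at which the Hessians are invertible and have different indices [FPR, Theorem 1]. This gives the known implication.

Suppose that the sum vanishes. In linear coordinates depending smoothly on $t$, put $B(t)$ in the form (2.2). The entries with odd exponents can be grouped into pairs with opposite signs. Define $F_t$ as a sum of functions of separate variables:

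- for an entry $\epsilon\tau^k$ with $k\ge0$ even, take $\epsilon(\frac12\tau^ku^2+\frac14u^4)$;
- for a pair $(\tau^k,-\tau^l)$ with $k,l$ odd, take $\frac12(\tau^ku^2-\tau^lw^2)+uw(u^2+w^2)$.

The gradient of the second function is
$$\begin{pmatrix}\tau^k&3u^2+w^2\\u^2+3w^2&-\tau^l\end{pmatrix}\binom uw ,$$
and this matrix has determinant $-\tau^{k+l}-(3u^2+w^2)(u^2+3w^2)$. Let $N$ be twice the largest exponent. For some $c>0$ we obtain, near $(t_0,0)$,
$$|\nabla F_t(z)|\ge c|z|\big(|\tau|^N+|z|^4\big). \tag{4.1}$$

The functions $F_t$ and $f_t$ have the same $2$-jet at $z=0$. Apply Lemma 4.4 successively in degrees $d=3,\dots,6$ to the degree $d$ part of their difference. The term $W_V$ is removed by changing the metric. The remaining term has the form $\langle B(t)z,\zeta\rangle$, and is removed by the substitution $z\mapsto z-\zeta$. Neither operation affects lower degrees.

We get a metric with the same $2$-jet, and local diffeomorphisms $\psi_t$ fixing $0$, such that
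$$\nabla(\tilde f_t\circ\psi_t)=\nabla F_t+O\big(|z|^6+|\tau|^N|z|^2\big).$$
By (4.1), there is no bifurcation at $t_0$. ∎

### 4.5. A counterexample to the Morse–Littauer property

**Theorem 4.6.** *Suppose that $t_0$ has a single block, of size two. For some metric with the same $2$-jet as $g$ along $\theta$, the vector $t_0v_0$ is an isolated critical point of $\exp_{\theta(0)}$, and $\exp_{\theta(0)}$ is injective near it. This occurs in a real-analytic Lorentzian manifold of dimension three.*

*Proof.* In our coordinates, the exponential map near $t_0v_0$ is $\nabla f$, where $f=f_{t_0}$. Take linear coordinates $z=(u,w)$ such that $\partial_u$ spans $\operatorname{Ker}B(t_0)$. Then $f_{ww}$ is invertible near $0$. Put
$$\Delta=f_{uu}-f_{uw}f_{ww}^{-1}f_{wu},$$
so that $\det\nabla^2f=\Delta\det f_{ww}$. Along the radial curve $a=sv_0$, $\Delta$ vanishes to order exactly two. Its tangent $v_0$ is not parallel to $\partial_u$, because $X(t_0)v_0\neq0$.

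By Lemma 4.4(1)–(2), we can add to $f$ any homogeneous $v_0$-invariant polynomial $W$ of degree $d\ge3$, up to higher order terms. This changes $\Delta$ by $W_{uu}+O(|z|^{d-1})$. The polynomial $W_{uu}$ is an arbitrary $v_0$-invariant homogeneous polynomial of degree $d-2$.

The linear part of $\Delta$ vanishes on $v_0$, so we can remove it with $d=3$. The quadratic part is then nonzero on $v_0$; say it is positive there. With $d=4$, add a large positive definite form on $\mathcal T$. The quadratic part of $\Delta$ becomes positive definite, so $\Delta>0$ for small $z\ne0$.

Each level set of $f_w$ is locally a graph over the $u$-axis. Along it, $f_u$ has derivative $\Delta$, and is therefore strictly increasing. Hence $\nabla f$ is injective near $0$.

For the last assertion, use Example 4.3. Take a one-parameter family in which the value of a nondegenerate local minimum of $\det X_0$ changes sign. Approximate $b$ and $c$ by polynomials in $t$, uniformly in the parameter. By the intermediate value theorem, some member of the new family has a conjugate instant of multiplicity one at which $\det X_0$ has a zero of order two. This instant has a single block, of size two. ∎

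## Appendix A. Weighted polynomial approximation

The following is a version of the classical solution of Bernstein's approximation problem.

**Lemma A.1.** *Let $f\in\mathcal A$ and $c,\varepsilon>0$. Let $\Sigma$ be a finite set inside $D$, invariant under conjugation. There is a real polynomial $p$, with the same $N$-jets as $f$ on $\Sigma$, such that $|p-f|\le\varepsilon e^{c\sqrt{|\lambda|}}$ on $\Omega$.*

*Proof.* Consider the Banach space of continuous functions on $\Omega$, holomorphic inside $D$, that are $o(e^{c\sqrt{|\lambda|}})$, with the weighted supremum norm. Let $\mathcal V$ be the closure of the polynomials.

The map $s\mapsto\cos(s\sqrt{-\lambda})$ is holomorphic from the strip $|\operatorname{Im}s|<c$ into this space. Its Taylor coefficients at $0$ are polynomials, so all its values lie in $\mathcal V$. For $\zeta>\sqrt r$, it follows that
$$\int_0^\infty e^{-\zeta s}\cos(s\sqrt{-\lambda})\,ds=\frac{\zeta}{\zeta^2-\lambda}\in\mathcal V .$$
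Differentiating in $\zeta$, all powers of $u=1/(\zeta^2-\lambda)$ lie in $\mathcal V$. The function $u$ maps $\Omega\cup\{\infty\}$ homeomorphically onto a disc with a segment attached. By Mergelyan's theorem, $f\in\mathcal V$.

The jet map is continuous, and is onto when restricted to a fixed finite dimensional space of polynomials. A small correction therefore makes the jets exact. Averaging $p(\lambda)$ with $\overline{p(\bar\lambda)}$ makes $p$ real. ∎

## Appendix B. Potentials with deep wells

Take a smooth $u>0$ on $\mathbb R$, equal to $e^{-|t|}$ for $|t|\ge1$, and put $w=1-u''/u$. The operator $-d^2/dt^2+1-w$ has ground state $u$ with eigenvalue $0$. The rest of its spectrum lies in $[c,\infty[$ for some $c>0$.

Let the intervals $[s_j-d,s_j+d]\subset\,]0,L[$, $j=1,\dots,p$, be disjoint, and let $\mu_1<\dots<\mu_p$. Let $\chi$ be a cutoff supported in $]-d,d[$ and equal to $1$ near $0$. Put
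$$q_K(t)=K^2+\sum_j\Big(\mu_j\chi(t-s_j)-K^2w\big(K(t-s_j)\big)\Big).$$

**Lemma B.1.** *Consider $-d^2/dt^2+q_K$ on $[0,L]$, with a Dirichlet condition at $0$ and a Dirichlet or Neumann condition at $L$. As $K\to\infty$, its eigenvalues satisfy $\lambda_j\to\mu_j$ for $j\le p$, and $\lambda_{p+1}\to\infty$. The convergence is uniform for parameters in compact sets.*

*Suppose also that $\mu_1>\rho+1$. Let $\phi$ solve $\phi''=(q_K-\lambda)\phi$ with $\phi(0)=0$, $\phi'(0)=1$, and put $y=\phi(L)/\phi'(L)$. Then $y\to0$ uniformly on $H_\rho$, and $\operatorname{Re}(\kappa y)\ge0$ there for large $K$.*

*Proof.* Cutting off $u(K(t-s_j))$ gives an approximate eigenfunction for $\mu_j$, with exponentially small error. So there is an eigenvalue tending to each $\mu_j$.

Let $\mathfrak q$ be the quadratic form of the operator. Take a fixed partition $\sum_{j=0}^p\chi_j^2=1$, with $\chi_j$ supported in $]s_j-d,s_j+d[$ for $j\ge1$, and $\chi_0=0$ near the $s_j$. The localization formula gives
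$$\mathfrak q[v]=\sum_j\mathfrak q[\chi_jv]+O(\|v\|^2).$$
If $\chi_jv$ is orthogonal to $u(K(\cdot-s_j))$ for every $j\ge1$, then $\mathfrak q[v]\ge(cK^2-O(1))\|v\|^2$. By min-max, $\lambda_{p+1}\to\infty$, and the first assertion follows.

For the second, $y$ is the value at $(L,L)$ of the Dirichlet–Neumann Green's function. In terms of orthonormal eigenfunctions,
$$y(\lambda)=\sum_j\frac{\psi_j(L)^2}{\lambda_j-\lambda}.$$
For large $K$ all $\lambda_j$ exceed $\rho+1$. Hence $\operatorname{Re}(\kappa y)\ge0$ and $|y(\lambda)|\le y(\rho)$ on $H_\rho$.

Now take $\lambda=\rho$ and $\mathfrak q_\rho=\mathfrak q-\rho\|\cdot\|^2$. Then $\phi(L)\phi'(L)=\mathfrak q_\rho[\phi]\ge\|\phi\|^2$. Use a fixed partition $\chi_+^2+\chi_-^2=1$, with $\chi_+(L)=1$ and $\chi_+$ supported to the right of all the wells. Since $\mathfrak q_\rho\ge0$, localization gives
$$\sqrt{K^2-\rho}\;\phi(L)^2\le\mathfrak q_\rho[\chi_+\phi]\le\mathfrak q_\rho[\phi]+O(\|\phi\|^2)=O\big(\phi(L)\phi'(L)\big).$$
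Thus $y(\rho)=O(1/K)$. ∎
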